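\documentclass[onecolumn,prl,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cin}{Cin}

\begin{document}

\title{Reentrant Behavior of the $\pm J$ Bethe-Lattice Spin Glass
in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate rigorously the boundary of the replica-symmetric phase of the
$\pm J$ Ising spin glass on a random regular graph in a field $H$, for
large connectivity $c$ and any fixed temperature above an absolute
constant. There is no single critical field. Near $H=\sqrt{c\ln c}$ the
de Almeida-Thouless line oscillates with period $2J$ and with an amplitude
that we compute. As the field grows, the free energy leaves and rejoins its
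Bethe value a number of times that is at least of order $\sqrt{c/\ln c}$.
At the integer fields of this window, the phase is decided by the parity of
$H+c$.
\end{abstract}

\maketitle

The fate of spin-glass order in a magnetic field remains disputed for
short-range systems, and numerical tests of it are calibrated on mean-field
models. For the Sherrington-Kirkpatrick (SK) model the phase boundary is
the de Almeida-Thouless (AT) line \cite{at}. This is now a theorem:
Toninelli proved that replica symmetry fails below the line
\cite{toninelli}, and Lopatto recently proved that it holds up to the line
\cite{lopatto}.

Less is known at finite connectivity. The instability on the Bethe lattice
was analyzed in Refs.~\cite{thouless,carlson}. J\"org, Katzgraber, and
Krz\c{a}ka{\l}a \cite{jkk} evaluated it with the cavity method \cite{mp}
for $c=3$ and $6$, fitted it by a smooth function $h_{\rm AT}(T)$, and used
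it as a benchmark for simulations that found no such line in three
dimensions. Parisi, Ricci-Tersenghi, and Rizzo \cite{prr} obtained the
large-$c$ critical field at zero temperature, and a large-connectivity
expansion is developed in Ref.~\cite{delbono}. These calculations do not
prove where the free energy of the random graph stops being replica
symmetric. Rigorous work has given interpolation bounds \cite{flt,lo}, the
M\'ezard-Parisi variational formula for diluted models
\cite{openai,panchenko}, and the free energy under a high-temperature
spectral condition \cite{montanari}. To our knowledge none of it locates
the boundary in a nonzero field, and the accepted picture has one critical
field at each temperature.

Here we locate the boundary for bimodal couplings and large $c$, and prove
that this picture fails. In a strong field almost all neighbors of a spin
are frozen and contribute $\pm1$ to its cavity field, which therefore lies
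near a lattice of spacing $2$. At the instability the number of unfrozen
neighbors stays bounded as $c\to\infty$, so they blur this lattice without
erasing it. The stability eigenvalue is then a periodic function of $H$
times an envelope that varies on the long scale $\sqrt{c/\ln c}$, and it
crosses unity many times. We first derive two criteria that turn statements
on the tree into statements on the free energy of the graph. We then
compute the oscillation, and finally exclude a discontinuous transition in
the stable windows.

\paragraph*{Model ---}

We consider $N$ spins $S_i=\pm1$ with energy
\begin{equation}
{\mathcal H}=-\sum_{(ij)}J_{ij}S_iS_j-H\sum_iS_i,\qquad H\ge0 .
\end{equation}
The graph is a uniformly random pairing of $c\ge3$ half-edges per vertex,
and the $J_{ij}=\pm1$ are independent fair signs. We write $k=c-1$,
$\beta=1/T$, $\theta=\tanh\beta$, and $p_N=N^{-1}\E\ln Z$, where $\E$ is
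the disorder average. The limit $N\to\infty$ is always taken at fixed $c$.
The zero-field transition is at $T_c\approx\sqrt c$, so a fixed $T$ at
large $c$ lies at the low-temperature end of the phase diagram.

\paragraph*{Theoretical predictions and main result ---}

Let $u(x)=T\artanh(\theta\tanh\beta x)$. For independent $x_i$ with law $P$
and independent fair signs $J_i$, set
\begin{equation}
g_q=H+\sum_{i=1}^qJ_iu(x_i).
\end{equation}
We call $P$ a {\em cavity solution} if $g_k$ has law $P$. Solutions exist
by Schauder's theorem, and we do not assume uniqueness. With
$m_i=\tanh\beta x_i$, the Bethe prediction for $p_N$ is
\begin{gather}
\cB(P)=\frac c2\ln\cosh\beta+\E\ln Z_{\rm v}-\frac c2\,\E\ln Z_{\rm e},\\
Z_{\rm v}=\sum_{S=\pm1}e^{\beta HS}\prod_{i=1}^c(1+\theta J_iSm_i),\qquad
Z_{\rm e}=1+\theta Jm_1m_2 .\nonumber
\end{gather}
As for the SK model, we define the phases by the validity of this formula.
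The model is {\em paramagnetic} (PM) if $p_N\to\cB(P)$ for a cavity
solution $P$. It is a {\em spin glass} (SG) if $\limsup p_N<\cB(P)$ for
every cavity solution.

The stability of $P$ is governed by the positive operator
\begin{equation}
(\cL f)(s)=k\,\E\big[u'(g_{k-1}+s)^2\,f\big(Ju(g_{k-1}+s)\big)\big],
\qquad s\in[-1,1],
\label{eq:L}
\end{equation}
the adjoint of the kernel used in Ref.~\cite{prr}. Its spectral radius is
$\lambda=\lim_n\|\cL^n1\|^{1/n}$, with $\|\cdot\|$ the supremum norm, and
the AT condition is $\lambda=1$. Differentiation gives
\begin{equation}
u'(x)=\frac\beta2\int_{-1}^1\sech^2\beta(x+y)\,dy
=\frac{\cosh2\beta-\cosh2\beta u}{\sinh2\beta}
=\beta(1-u^2)\,[1+O(\beta^2)].
\label{eq:up}
\end{equation}
Four integrals over the real line enter the result:
\begin{align}
I_0&=\int u'^2\,dx=2\coth2\beta-T, &
I_1&=\int u'^2\cos\pi x\,dx=\frac{\pi^2T^2}{2\sinh(\pi^2T/2)},\nonumber\\
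I_2&=\int u'^2\cos\pi u\,dx=\frac{4\beta}{\pi^2+4\beta^2}, &
I_3&=\int(1+\cos\pi u)\,dx=T\Cin(2\pi)\,[1+O(\beta^2)].
\end{align}
Here $\Cin(z)=\int_0^z(1-\cos y)\,dy/y$. For $I_0$, $I_2$, and $I_3$ one
takes $u$ as the variable. For $I_1$ one uses
$u'^2=u'\coth2\beta-\frac14\sum_\pm\sech^2\beta(x\pm1)$ and
$\int u'\cos\pi x\,dx=0$. Define
\begin{equation}
\rho=\sqrt{\frac k{2\pi}}\,e^{-H^2/2k},\qquad \alpha=\rho I_0,\qquad
\varepsilon=\frac{2I_1I_2}{I_0^2}\,e^{-I_3/I_0},\qquad
\Delta=\frac{\alpha-1}{\varepsilon}+\cos\pi(H+c).
\label{eq:Delta}
\end{equation}
The amplitude $\varepsilon>0$ depends on $T$ only, and
$\ln\varepsilon=-\frac34\Cin(2\pi)T^2+O(T)$.

\medskip\noindent
{\bf Theorem.} {\em There are absolute constants $K$ and $T_0\ge2K$, and
for each $T\ge T_0$ a number $c_0(T)$, such that for all $c\ge c_0(T)$ and
all $H\ge0$ the model is SG if $\Delta\ge K/T$ and PM if $\Delta\le-K/T$.
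Every cavity solution has $\lambda>1$ in the first case and $\lambda<1$ in
the second.}

\medskip
The boundary is thus $\alpha=1-\varepsilon[\cos\pi(H+c)+O(1/T)]$. It
oscillates about the curve $H^2=k\ln(kI_0^2/2\pi)$, near which
$-\partial_H\ln\alpha=H/k\sim\sqrt{\ln c/c}$. Counting the integers $H$
with $|\alpha-1|\le\varepsilon/2$ gives the reentrance.

\medskip\noindent
{\bf Corollary.} {\em Fix $T\ge T_0$. For all large $c$ there are at least
$\varepsilon\sqrt{c/\ln c}$ consecutive integer fields at which the model
is SG when $H+c$ is even and PM when $H+c$ is odd.}

\paragraph*{Method ---}

In this part $c\ge3$, $T>0$, $H$, and the cavity solution $P$ are arbitrary
but fixed, and constants may depend on them. Take the $k$-ary tree of depth
$n$ with root $0$ and independent signs. Put independent fields with law
$P$ on the leaves and the field $H$ elsewhere. Every vertex $v$ then has a
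cavity field $x_v$ with law $P$. On the $c$-regular tree the same
construction is consistent as $n$ grows, and it defines a Gibbs state of
the infinite tree. The spins form a Markov chain. If $x_v$ is the field
sent from $v$ to its neighbor $v'$, then
\begin{equation}
\langle S_v\,|\,S_{v'}\rangle={\rm const}+J_{vv'}u'(x_v)S_{v'} .
\label{eq:markov}
\end{equation}

The connected correlation between the ends of a path $v_0,\dots,v_n$ is
therefore $C_n=\pm{\rm Var}(S_{v_n})\prod_{j<n}u'(x_{v_j})$, and the
variance is bounded below. As a function of one message $s$ entering $v_0$,
the product has the form $\frac12|\tanh(\beta s+a_+)-\tanh(\beta s+a_-)|$.
It thus varies by at most a factor $e^{4\beta}$ over $s\in[-1,1]$. Its mean
square is $k^{-n}\cL^n1(s)$, so that, up to constant factors,
\begin{equation}
\chi_n:=k^{n-1}\E\,C_n^2\asymp\|\cL^n1\| .
\label{eq:chi}
\end{equation}

A {\em channel} $W$ is a pair of laws $W_\pm(\xi)$ for an observation $\xi$
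of a spin $S=\pm1$. If $S$ has prior field $x$, let $V(x,W)$ be the
variance of the posterior magnetization $M(\xi)=\langle S|\xi\rangle$. Let
$W_n$ be the channel from the root of the $k$-ary tree to the spins at
depth $n$, at fixed disorder.

\medskip\noindent
{\bf Criterion A.} {\em If $\lambda>1$, then $\limsup p_N<\cB(P)$.}

\smallskip\noindent
{\bf Criterion B.} {\em If $\lambda<1$ and $\E V(x_0,W_n)\to0$, then
$p_N\to\cB(P)$.}

\medskip
Criterion A follows the strategy of Ref.~\cite{toninelli}, which was used
for the zero-field antiferromagnet on regular graphs in Ref.~\cite{clms}.
Criterion B is a version of the known link between nonreconstruction and
replica symmetry \cite{mm,bapst}. Its proof combines quiet planting
\cite{kz}, conditioning on neighborhoods \cite{bc}, and the comparison of a
graph with a tree in Ref.~\cite{mns}.

We use one outside result, the one-step bound of Refs.~\cite{flt,lo} in the
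form of Theorem 2 of Ref.~\cite{lo}. It applies because
$e^{\beta JSS'}=\cosh\beta\,(1+\theta JSS')$ with $J$ symmetric. Take
independent copies of a random probability law on $(-1,1)$, and draw $M_i$
from the $i$th copy. Let $\E'$ average over the $M_i$ at fixed laws, and
put $M_i$ in place of $m_i$ in $Z_{\rm v}$ and $Z_{\rm e}$. Then for
$0<\mu<1$,
\begin{equation}
\limsup_Np_N\le{\mathcal P}(\mu):=\frac c2\ln\cosh\beta
+\frac1\mu\E\ln\E'Z_{\rm v}^\mu-\frac c{2\mu}\E\ln\E'Z_{\rm e}^\mu .
\label{eq:rsb}
\end{equation}
Point masses give $\limsup p_N\le\cB(P)$.

\medskip\noindent
{\em Proof of Criterion A.} On a $k$-ary tree let
$a=\sum_v(\partial x_0/\partial x_v)^2$, summed over the vertices of depth
less than $L$. Take independent copies $(x_i,a_i)$ of $(x_0,a)$ and set
$M_i=m_i+\kappa\sqrt{a_i}(1-m_i^2)\xi_i$. Here $\kappa$ is small and $\E'$
averages over fair signs $\xi_i$. Both $Z$'s are multilinear, so
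${\mathcal P}(1)=\cB(P)$. Moreover,
\begin{equation*}
{\mathcal P}'(1)=\E\,{\rm Ent}(Z_{\rm v})-\frac c2\,\E\,{\rm Ent}(Z_{\rm e}),
\qquad {\rm Ent}(Z)=\E'\Big[\frac Z{\E'Z}\ln\frac Z{\E'Z}\Big].
\end{equation*}
We have $Z/\E'Z=\langle\prod_i[1+\kappa\sqrt{a_i}\,\xi_i(S_i-m_i)]\rangle$,
where the thermal average is on the star or on the edge, with fields $x_i$
at the ends. This ratio is the density of a law of the $\xi_i$. Its
relative entropy ${\rm Ent}(Z)$ is the sum of those of its marginals, plus
its relative entropy to the product of its marginals.

The marginal terms cancel in ${\mathcal P}'(1)$, because the center of the
star sends each end an independent field with law $P$. The density relative
to the product of the marginals is
$1+\kappa^2\sum_{i<j}\sqrt{a_ia_j}\,\langle S_i;S_j\rangle\,\xi_i\xi_j
+O(\kappa^3)$. Hence
\begin{equation*}
{\mathcal P}'(1)=\frac{c\kappa^4}4
\Big(k\,\E[a_1a_2C_2^2]-\E[a_1a_2C_1^2]\Big)+O(\kappa^5).
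\end{equation*}
By Eq.~(\ref{eq:markov}), the factors $a_1$ and $a_2$ extend the path into
the two subtrees. With $\Sigma_L=\sum_{n=1}^L\chi_n$, the bracket equals
\begin{equation*}
\sum_{n,n'=0}^{L-1}(\chi_{n+n'+2}-\chi_{n+n'+1})=\Sigma_{2L}-2\Sigma_L .
\end{equation*}
If this were never positive, we would have $\Sigma_L=O(L)$. That contradicts
Eq.~(\ref{eq:chi}) when $\lambda>1$. So ${\mathcal P}'(1)>0$ for suitable
$L$ and $\kappa$, and Eq.~(\ref{eq:rsb}) with $\mu$ slightly below $1$
gives the claim. \hfill$\square$

\medskip\noindent
{\em Proof of Criterion B.} Only the lower bound is needed. Below, $o(1)$
refers to $N\to\infty$.

(i) {\em Local marginals.} Apply the Efron-Stein inequality to the messages
sent by the leaves, using the $e^{4\beta}$ bound above. The mean variance
of $x_0$ given the signs down to depth $n$ is then at most
$C\|\cL^{n-1}1\|\to0$. So on the infinite tree all fields are functions of
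the signs.

Let $\bar m_v$ be the conditional expectation of $\langle S_v\rangle$ given
the signs within distance $r$ of $v$. It converges to $\langle S_v\rangle$
as $r\to\infty$. Define $\nu_v(S)=(1+\bar m_vS)/2$ and, on each edge,
\begin{equation*}
\nu_{vv'}(S,S')=\nu_v(S)\nu_{v'}(S')\,\Theta(S,S'),\qquad
\Theta=1+\Gamma(S-\bar m_v)(S'-\bar m_{v'}).
\end{equation*}
The number $\Gamma$ is uniquely fixed by $\Theta>0$ and
$\Theta_{++}\Theta_{--}=e^{4\beta J}\Theta_{+-}\Theta_{-+}$. It is
continuous in the magnetizations, and both $\Gamma$ and $\ln\Theta$ are
bounded uniformly in $r$. These marginals define a Markov chain $\nu$ on
the tree. Put
\begin{equation*}
\cB_r=\E\langle\beta HS-\ln\nu_v\rangle_\nu
+\frac c2\,\E\langle\beta JSS'-\ln\Theta\rangle_\nu .
\end{equation*}
For the exact magnetizations one has
\begin{equation*}
\nu_v=\frac{e^{\beta HS}}{Z_{\rm v}}\prod_i(1+\theta J_iSm_{i\to v}),\qquad
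\Theta=\frac{Z_{\rm e}\,e^{\beta JSS'}/\cosh\beta}
{(1+\theta JSm_{v'\to v})(1+\theta JS'm_{v\to v'})}.
\end{equation*}
Substituting these shows that $\cB_r\to\cB(P)$.

Let $\eta_{r,L}$ be the mean absolute change in the root magnetization of
$\nu$ when the spins at distance $L$ are revealed. As $r\to\infty$ it tends
to the same quantity for the exact chain. The latter vanishes as
$L\to\infty$ by hypothesis. Indeed, the posterior at the root is a
Lipschitz function of the posteriors of its $c$ branches, and their
observations have a bounded joint density relative to independent ones.

(ii) {\em Planting.} Orient the edges of the random graph at random. The
{\em type} of a half-edge records its orientation and its sign. It also
records, up to isomorphism, the two signed trees of nonbacktracking walks
of length at most $r$ that leave the two ends of the edge. The two halves
of an edge have mirror types. By induction on the length of the walks,
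every pairing that joins mirror types reproduces the same types. Given the
types, the pairing is therefore uniform within each of finitely many pairs
of classes. On each such pair $\bar m_v$, $\bar m_{v'}$, and $\Theta$ are
constant.

Define a planted law $\Prob^*$ as follows. Draw the types as above, and
then draw independent spins from the $\nu_v$. Treat the pairs of classes
one after another. While $n>\zeta N$ half-edges are free on each side, join
one of the $n^2$ free pairs $(e,e')$, chosen with probability
\begin{equation*}
\frac{\Theta(S_e,S_{e'})}{n^2\,\overline\Theta},\qquad
\overline\Theta=1+\Gamma\delta\delta' .
\end{equation*}
Here $\delta$ and $\delta'$ are the averages of $S-\bar m$ over the free
half-edges of the two sides. At the end, pair the remaining half-edges
uniformly within their classes. There are at most $C_r\zeta N$ of them.

Initially $\delta,\delta'=o(1)$ in probability. Each step changes them by a
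drift $O((|\delta|+|\delta'|)/\zeta N)$ and a martingale increment
$O(1/\zeta N)$. By the inequalities of Doob and Gronwall they remain $o(1)$
throughout. Consequently the spin pairs on the planted edges have
asymptotic frequencies $\nu_{vv'}$.

Condition on the spins and on the spin values at the ends of the successive
edges. The half-edges of each class and spin value are then used in
uniformly random order. So the partial graph is a configuration model with
finitely many types, and the usual exploration gives its local limit. Seen
from a uniformly chosen free pair $(e,e')$, it consists of two independent
trees. Each is the signed regular tree, conditioned on the type of its root
half-edge, with the edges not yet created removed independently of the
spins. On each, the spins follow $\nu$.

(iii) {\em The cost of planting.} The conditional law of the spins given the
edges created so far is proportional to
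$\prod\nu_v\prod(\Theta/\overline\Theta)$. Changing a bounded number of
spins changes each $\delta$ and $\delta'$ by $O(1/\zeta N)$. It thus changes
each $\overline\Theta$ by $o(1/N)$, and their product by a factor $1+o(1)$.

Now condition also on the spins at distance at least $L$ from both $e$ and
$e'$. By the preceding remark, $S_e$ and $S_{e'}$ become asymptotically
independent, with means $M_e$ and $M_{e'}$ computed on the two trees. The
likelihood ratio of the next edge, relative to a uniform choice, is the
average of $\Theta/\overline\Theta$ given the previous edges. It is bounded,
and its mean distance from $1$ is at most $C\E^*|M_e-\bar m_e|+o(1)$. The
same bound therefore holds for the relative entropy of this step. Removing
edges from the tree only discards observations. Summing over the steps, the
relative entropy of the planted graph to the original one is at most
$CN\eta_{r,L}+o(N)$, with $C$ independent of $r$, $L$, and $\zeta$.

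(iv) {\em Conclusion.} Given the types, the mutual information between the
spins and the sequence of edges is at most
$\E^*\sum\ln(\Theta/\overline\Theta)$. The Gibbs variational principle,
applied to the conditional law of the spins, gives
$\E^*\ln Z\ge N\cB_r-C_r\zeta N-o(N)$.

Switching two edges or changing a sign changes $\ln Z$ by at most $4\beta$.
By Azuma's inequality, $\ln Z$ is sub-Gaussian on the scale $\sqrt N$ in
the original model. The entropy inequality and (iii) then give
\begin{equation*}
\liminf_Np_N\ge\cB_r-C_r\zeta-C\sqrt{\eta_{r,L}} .
\end{equation*}
Let $\zeta\to0$, then $r\to\infty$, and then $L\to\infty$. \hfill$\square$

\paragraph*{Results for the cavity fields ---}

From now on $T$ is fixed and large. We follow an arbitrary sequence of
triples $(c,H,P)$ with $c\to\infty$. It suffices to prove the conclusions
of the Theorem along some subsequence, so we pass to subsequences freely.
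In particular, $\alpha$ converges in $[0,\infty]$ and $\phi=\pi(H+c)$
converges modulo $2\pi$. The symbol $o(1)$ now refers to $c\to\infty$.
Constants $C$ may depend on $T$, while those implied by $O(\cdot)$ are
absolute.

\medskip\noindent
{\bf Lemma 1.} {\em (a) If $\rho$ is bounded and $k-2\le q\le k$, then
$k\,\E e^{-\beta|g_q|}\le C\rho+o(1)$. (b) If $\rho\to\infty$, then
$\inf_s\cL1(s)\to\infty$.}

\medskip\noindent
{\em Proof.} (a) For $0\le\tau\le\beta$ we have
$\E e^{-\beta|g_q|}\le\E e^{-\tau g_q}\le e^{-\tau H+k\tau^2/2}$. If
$H\ge2\sqrt{k\ln k}$, the choice $\tau=2\sqrt{\ln k/k}$ bounds this by
$k^{-2}$. Otherwise take $\tau=H/k\to0$, which gives the bound
$\rho\sqrt{2\pi/k}$. In particular $|x|\to\infty$ in probability under $P$,
and $\E u(x)^2\to1$. Tilt the law of $g_q$ by $e^{-\tau g_q}$. The summands
stay independent and bounded, and their variance tends to $1$. By the
Berry-Esseen theorem, every unit interval has tilted probability at most
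$C/\sqrt k$. Undoing the tilt proves (a).

(b) Here $H\le\sqrt{k\ln k}$. Let $U^2=k\,\E u(x)^2$. If $U$ stays bounded,
then $x\to0$ and hence $g_{k-1}\to0$ in probability, and the claim is
immediate. If $U\to\infty$, the Berry-Esseen bound gives
$1-\E u^2\le C/U$. Thus $U^2\sim k$ and $1-\E u^2\le C/\sqrt k$. With
$\tau=H/k$ we get $\E e^{-\tau g_{k-1}}\sim e^{-H^2/2k}$. The tilted sum
has mean $o(\sqrt k)$ and variance $\sim k$. By Berry-Esseen again, it lies
in $[-R_0,R_0]$ with probability at least $1/\sqrt k$ if $R_0$ is a large
constant. Hence $k\,\Prob(|g_{k-1}|\le R_0)\ge\rho\to\infty$.
\hfill$\square$

\medskip
Write $J_iu(x_i)=\sigma_i(1-b_i)$ with $b_i=1-|u(x_i)|$. The $\sigma_i$ are
fair signs, independent of the subtrees that produce the $x_i$. Up to
factors depending on $T$, we have $b_i\asymp1-m_i^2\asymp e^{-2\beta|x_i|}$.
For bounded $\rho$, Lemma 1 gives $k\,\E b_1\le C$. All exponential moments
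of $B=\sum_ib_i$ are then bounded. This is the precise sense in which few
neighbors are unfrozen.

\medskip\noindent
{\bf Lemma 2.} {\em Let $\rho$ have a finite positive limit, and let $q=k-1$
or $k$. Let $\Psi(y,\sigma)$, which may depend on the subtrees, satisfy
\begin{equation*}
|\Psi|\le C(1+B)e^{-\beta|y|},\qquad
|\Psi(y,\sigma)-\Psi(y',\sigma')|
\le C(1+B)\Big(|y-y'|+\sum_{i:\,\sigma_i\ne\sigma_i'}b_i\Big).
\end{equation*}
Then, uniformly over such $\Psi$,}
\begin{equation}
k\,\E\Psi(g_q,\sigma)
=2\rho\,\E\sum_{l\in\mathbb Z}\Psi(g_q+2l,\sigma)+o(1).
\label{eq:period}
\end{equation}

\noindent
{\em Proof.} Let $G=H+\sum_i\sigma_i$. For $z\in H+q+2\mathbb Z$ put
$\Phi_z=\Psi(z-\sum_i\sigma_ib_i,\sigma)$. The two expressions to be
compared are
\begin{equation*}
\sum_zk\,\Prob(G=z)\,\E[\Phi_z\,|\,G=z]
\qquad\text{and}\qquad\sum_z2\rho\,\E\Phi_z .
\end{equation*}
By Stirling's formula, $k\,\Prob(G=z)$ is $2\rho+o(1)$ for bounded $z$ and
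at most $Ce^{|z|H/q}$ for all $z$. Also
$|\Phi_z|\le C(1+B)e^{\beta B}e^{-\beta|z|}$, and $B$ is independent of
$G$. Since $H/q\to0$, the tails of both sums are uniformly small.

For bounded $z$, we obtain signs conditioned on $G=z$ from free signs by
flipping $|G-z|/2$ of them, chosen uniformly among those of the appropriate
value. Each index is flipped with probability at most $CH/k=o(1)$,
independently of the $b_i$. The Lipschitz bound gives
$\E[\Phi_z|G=z]-\E\Phi_z=o(1)$. \hfill$\square$

\medskip
For integer $j$ we have
$\E e^{i\pi jg_q}=e^{i\pi j(H+q)}(\E\cos\pi jb_1)^q$. Pass to a subsequence
along which $k\,\E(1-\cos\pi jb_1)\to E_j$ for every $j$, and put
$\gamma_j=e^{-E_j}$. Let $\psi$ and its first two derivatives be bounded by
$Ce^{-\beta|y|}$. Poisson summation turns Eq.~(\ref{eq:period}) into
\begin{equation}
k\,\E\psi(g_q+s)=\rho\sum_{j\in\mathbb Z}\gamma_j\,\hat\psi_j\,
e^{i\pi j(s+H+q)}+o(1),\qquad
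\hat\psi_j=\int\psi(y)e^{-i\pi jy}dy,
\label{eq:poisson}
\end{equation}
uniformly in $s\in[-1,1]$.

\paragraph*{Results for the instability line ---}

We show that there are a function $\frac12\le f_*\le\frac32$ and a number
$\eta>0$, both independent of $c$, such that for large $c$
\begin{equation}
\cL f_*\ge(1+\eta)f_*\ \text{ if }\ \Delta\ge K/T,\qquad
\cL f_*\le(1-\eta)f_*\ \text{ if }\ \Delta\le-K/T .
\label{eq:test}
\end{equation}
Because $\cL$ is positive, these imply $\lambda>1$ and $\lambda<1$,
respectively. We use the Riemann-sum bound
\begin{equation}
\Big|2\sum_l\psi(y+2l)-\int\psi\Big|\le2\,{\rm TV}(\psi),
\label{eq:riemann}
\end{equation}
where TV is the total variation.

If the limit of $\alpha$ lies outside $[\frac12,2]$, then $\Delta$ has the
sign of $\alpha-1$, and $f_*=1$ works. For the limits $0$ and $\infty$ this
follows from Lemma 1. For the others, Eqs.~(\ref{eq:period}) and
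(\ref{eq:riemann}) give $\cL1=\alpha[1+O(\beta)]+o(1)$. We may therefore
assume $\frac12\le\alpha\le2$, where $\alpha$, $\rho$, and $\phi$ now denote
the limits. Then $\rho$ is of order $T$.

We first estimate the damping factors $\gamma_j$. Let $b=1-|u|$ and
$h_j=1-\cos\pi jb=1-(-1)^j\cos\pi ju$, so that $E_j=\lim k\,\E h_j(g_k)$.
By Eq.~(\ref{eq:up}),
\begin{equation*}
\int h_j\,dx
=T\,[1+O(\beta^2)]\int_0^1(1-\cos\pi jb)\Big(\frac1b+\frac1{2-b}\Big)db
=T\Cin(2\pi j)\,[1+O(\beta^2)].
\end{equation*}
Equations (\ref{eq:period}) and (\ref{eq:riemann}) give
$E_j=\rho T[\Cin(2\pi j)+O(\beta)]$ for $j=1,2$. For $j\ge3$, bound $h_j$
from below on the right of Eq.~(\ref{eq:period}) by its restriction to
$b\le3/j$. This restriction has total variation at most $16$, so
$E_j\ge\rho T[\Cin(3\pi)-O(\beta)]$ uniformly in $j$. Since $\Cin$ is
strictly increasing, there is an absolute $a_0>0$ with
\begin{equation}
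\gamma_1\le e^{-a_0T^2},\qquad
\sup_{|j|\ge2}\gamma_j\le\gamma_1e^{-a_0T^2}.
\label{eq:gamma}
\end{equation}

The first form of Eq.~(\ref{eq:up}) gives $u''=O(\beta u')$ and
$u'''=O(\beta^2u')$. For each of $\psi=h_1$, $u'^2$, and $u'^2\cos\pi u$,
it follows that $\int|\psi''|=O(\beta)$, and hence
$\rho\hat\psi_j=O(j^{-2})$ for $j\neq0$. Applying Eq.~(\ref{eq:poisson}) to
$h_1$ sharpens the estimate of $E_1$ to $\rho I_3+O(\gamma_1)$. Thus
\begin{equation}
\gamma_1=e^{-\alpha I_3/I_0}\,[1+O(\gamma_1)].
\label{eq:gamma1}
\end{equation}

Now take
\begin{equation*}
f_*(s)=1+t\cos(\pi s+\phi),\qquad t=2\gamma_1I_1/I_0 .
\end{equation*}
The average over $J$ in Eq.~(\ref{eq:L}) keeps only the even part of $f_*$.
So $\cL f_*(s)=k\,\E\psi(g_{k-1}+s)$ with
$\psi=u'^2(1+t\cos\phi\cos\pi u)$. Since $k-1$ and $c$ have the same parity,
Eqs.~(\ref{eq:poisson}) and (\ref{eq:gamma}) give
\begin{equation*}
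\cL f_*(s)=\rho I_0+\rho tI_2\cos\phi+2\rho\gamma_1I_1\cos(\pi s+\phi)
+O\big(t\gamma_1+\gamma_1e^{-a_0T^2}\big)+o(1).
\end{equation*}
The first and third terms add up to $\alpha f_*(s)$. The error is
$O(\beta t)$, because $t\ge\gamma_1e^{-\pi^2T/2}$. Using
$I_2/I_0=3/\pi^2+O(\beta^2)$ and Eq.~(\ref{eq:gamma1}), we obtain, uniformly
in $s$,
\begin{equation}
\frac{\cL f_*}{f_*}
=\alpha\big\{1+\varepsilon_\alpha[\cos\phi+O(\beta)]\big\}+o(1),\qquad
\varepsilon_\alpha=\varepsilon\,e^{(1-\alpha)I_3/I_0}.
\label{eq:ratio}
\end{equation}

Both $\varepsilon$ and $\varepsilon_\alpha$ are exponentially small in
$T^2$. If $|\alpha-1|>\beta^3$, then $\Delta$ and $\cL f_*/f_*-1$ therefore
both have the sign of $\alpha-1$, and the latter stays away from zero. If
$|\alpha-1|\le\beta^3$, then $\varepsilon_\alpha=\varepsilon[1+O(\beta)]$,
and the right side of Eq.~(\ref{eq:ratio}) is
$1+\varepsilon[\Delta+O(\beta)]+o(1)$. Choosing $K$ larger than the implied
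constant proves Eq.~(\ref{eq:test}). With Criterion A, this proves the SG
half of the Theorem.

\paragraph*{Results in the stable windows ---}

Let $\Delta\le-K/T$. Linear stability does not exclude a discontinuous
transition, so we must still verify the second hypothesis of Criterion B.
As in Refs.~\cite{ekps,bcmr}, we show that the information from different
branches is subadditive. For strongly biased spins this is false at a given
value of the field. Here it holds after averaging over the nearly flat
distribution of cavity fields.

For a positive channel let $y(\xi)=\frac12\ln[W_+(\xi)/W_-(\xi)]$ and
\begin{equation*}
D(\omega)=1-\sum_\xi\sqrt{W_+W_-}\,e^{i\omega y}.
\end{equation*}
The function $1-D$ is the classical Hellinger transform. It has modulus at
most $1$, and it is multiplicative over conditionally independent
observations. Clearly ${\rm Re}\,D(\omega)\ge D(0)\ge0$. Since
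$\sum\sqrt{W_+W_-}\,e^{\pm y}=1$, we can write
$D=\sum\sqrt{W_+W_-}\,(\cosh y+i\omega\sinh y-e^{i\omega y})$. The bracket
equals $(1+\omega^2)\int_0^y\sinh(y-z)e^{i\omega z}dz$, and so
\begin{equation}
|D(\omega)|\le(1+\omega^2)D(0).
\label{eq:D}
\end{equation}

With prior field $x$, the observation $\xi$ has probability
$\sqrt{W_+W_-}\cosh(\beta x+y)/\cosh\beta x$, and $M=\tanh(\beta x+y)$.
Insert $\sech z=\int w(\omega)e^{i\omega z}d\omega$, where
$w(\omega)=\frac12\sech(\pi\omega/2)$, into the average of $1-M^2$. This
gives
\begin{equation}
V(x,W)=\sech(\beta x)\int w(\omega)e^{i\omega\beta x}D(\omega)\,d\omega .
\label{eq:V}
\end{equation}

Set $f_n(s)=k\,\E V(x_0+s,W_n)$. By Lemma 1, $\|f_n\|\le C\rho+o(1)$
uniformly in $n$. The channel $W_{n+1}$ is the product of $k$ branch
channels
\begin{equation*}
W^{(i)}_\pm(\xi)=\overline W_i(\xi)\,
\frac{1\pm\theta J_iM_i(\xi)}{1\pm\theta J_im_i}.
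\end{equation*}
Here $\overline W_i$ and $M_i$ are the law of the observation and the
posterior magnetization in the subtree of child $i$, with prior field
$x_i$. Let $D_i$ be the transform of $W^{(i)}$. Flipping $J_i$ conjugates
$D_i$. Moreover,
$D_i(0)=\frac12\sum_\xi\big(\sqrt{W^{(i)}_+}-\sqrt{W^{(i)}_-}\big)^2$ is at
most $C$ times the variance of $M_i$. Hence
\begin{equation}
D_i(0)\le Cb_i,\qquad A:=k\,\E D_1(0)\le C\|f_n\| .
\label{eq:A}
\end{equation}

Let $g=x_0+s-J_iu(x_i)$. By Eq.~(\ref{eq:markov}), $V(x_0+s,W^{(i)})$ equals
$u'(g)^2$ times the posterior variance at child $i$ with prior field
$x_i+J_iu(g)$. The branches taken one at a time therefore contribute
exactly $\cL f_n$ to $f_{n+1}$. By Eq.~(\ref{eq:V}),
\begin{gather}
f_{n+1}=\cL f_n-\cN_n,\qquad
\cN_n(s)=k\,\E\Big[\sech\beta(x_0+s)
\int w(\omega)e^{i\omega\beta(x_0+s)}R(\omega)\,d\omega\Big],
\label{eq:rec}\\
R=\prod_i(1-D_i)-1+\sum_iD_i=\sum_iD_i\Big[1-\prod_{l<i}(1-D_l)\Big].
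\nonumber
\end{gather}
We need two bounds on $\cN_n$, both uniform in $n$ and $s$.

The first is local. We have $|R|\le\sum_{l<i}|D_l||D_i|$. Condition on the
two branches $l$ and $i$, and apply Lemma 1 to the other $k-2$. With
Eqs.~(\ref{eq:D}) and (\ref{eq:A}), this gives
\begin{equation}
|\cN_n|\le CA^2\le C\|f_n\|^2 .
\label{eq:local}
\end{equation}

The second is global:
\begin{equation}
\cN_n\ge-o(1).
\label{eq:global}
\end{equation}
If $\rho\to0$, it follows from Eq.~(\ref{eq:local}). Otherwise Lemma 2
applies. Indeed, $|R|\le C(1+\omega^2)B$, and flipping $\sigma_i$ changes
$R$ by at most $4|D_i|\le C(1+\omega^2)b_i$. Poisson summation gives
\begin{equation}
\cN_n(s)=2\pi T\rho\sum_je^{i\pi js}\int w(\omega)\,w(\omega-\pi jT)\,
\E\big[e^{i\pi jx_0}R(\omega)\big]\,d\omega+o(1).
\label{eq:Nfourier}
\end{equation}
Put $X=\E e^{i\pi jJ_1u(x_1)}$ and $Y=\E[e^{i\pi jJ_1u(x_1)}D_1(\omega)]$.
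The branches are independent, so
\begin{equation*}
\E\big[e^{i\pi jx_0}R\big]=e^{i\pi jH}\big[(X-Y)^k-X^k+kYX^{k-1}\big].
\end{equation*}
Both $X$ and $X-Y$ lie in the unit disk, and $k|Y|\le(1+\omega^2)A$. The
modulus of this expression is thus at most
$\min(2k|Y|,k^2|Y|^2/2)\le2(1+\omega^2)^2\min(A,A^2)$.

For $j=0$ we have $X=1$, and $Y$ is real by the symmetry of $J_1$, with
$A/k\le Y\le2$. The function $(1-Y)^k-1+kY$ increases on $[0,2]$. At
$Y=A/k$ it is at least $\int_0^A(1-e^{-z/2})dz\ge\frac16\min(A,A^2)$. The
sum in Eq.~(\ref{eq:Nfourier}) is therefore at least $\min(A,A^2)$ times
\begin{equation*}
\frac16\int w^2\,d\omega
-2\sum_{j\ne0}\int(1+\omega^2)^2\,w(\omega)\,w(\omega-\pi jT)\,d\omega .
\end{equation*}
The last sum vanishes as $T\to\infty$, since $w$ decays exponentially. This
proves Eq.~(\ref{eq:global}) once $T_0$ is large.

Finally, let $F=\limsup_n\|f_n/f_*\|$. Equations (\ref{eq:test}),
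(\ref{eq:rec}), (\ref{eq:local}), and (\ref{eq:global}) give both
$\eta F\le o(1)$ and $\eta F\le CF^2$. For large $c$ these force $F=0$. Thus
$\E V(x_0,W_n)\to0$, Criterion B applies, and the Theorem is proved.
\hfill$\square$

\paragraph*{Summary and discussion ---}

For $T\ge T_0$ and large $c$, we have determined the phase of the $\pm J$
spin glass on a random regular graph at every field outside the strip
$|\Delta|<K/T$. The envelope $\alpha=1$ of the boundary reduces to the
strong-field SK asymptote \cite{at} for $T\gg1$. Evaluated at $T=0$, it is
the critical field of Ref.~\cite{prr}. The boundary oscillates about this
envelope, so it cannot be written as a function $h_{\rm AT}(T)$, and the
number of reentrant phases at one temperature diverges with the
connectivity.

We have not estimated $T_0$ or $c_0$. The Corollary has content only when
$\varepsilon\sqrt{c/\ln c}>1$, which requires very large $c$. There is thus
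no conflict with the smooth lines found for $c=3$ and $6$ in
Ref.~\cite{jkk}. For bimodal couplings at those connectivities, Criterion A
shows only that the Bethe free energy is wrong wherever the cavity solution
is unstable. Our results do not bear on the existence of an AT line in
three dimensions.

The amplitude in Eq.~(\ref{eq:Delta}) grows quickly as $T$ decreases toward
the coupling strength, which is outside the range of our proof. This
suggests a numerical study of $\cL$ at $T\lesssim1$, on a grid of fields
much finer than $J$, to find the smallest connectivity at which the AT line
folds back.

\end{document}
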